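\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\large\bf Positive Quadrature and Stable Interpolation at the Zeros of\\ Prolate Spheroidal Wave Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}--- The zeros of the prolate spheroidal wave function (PSWF) $\psi_{n,c}$ are the counterpart of the Gauss--Legendre nodes in computations with band-limited functions. Osipov and Rokhlin attached to these zeros a quadrature rule whose weights can be computed in linear time. They proved that the weights are positive when $n$ is large enough with respect to the bandwidth $c$. They observed numerically that positivity always holds, and left its proof open. We prove it for every $n\geq1$ and every $c>0$. We then consider interpolation at the same nodes by the first $n$ PSWFs. We show that it is stable and converges at the optimal rate $n^{-s}$ on $H^s([-1,1])$, $s\geq1$, uniformly for bandwidths up to any fixed fraction of $\pi n/2$. A version with an extra factor $\sqrt{\log(e+c)}$ holds up to this critical value. The proofs combine the differential and integral equations of the PSWFs.

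\section{Introduction}

Let $f$ be a function on $I=[-1,1]$ that is known only at the zeros of a PSWF. We ask whether the integral of $f$, and $f$ itself, can be computed from these values in a stable way.

We first fix notation. Functions are real valued, $\|\cdot\|$ is the norm of $L^2(I)$, and $B_c$ is the space of functions of $L^2(\R)$ with Fourier transform supported in $[-c,c]$. The PSWFs $\psi_m=\psi_{m,c}$, $m\geq0$, are entire functions that form an orthonormal basis of $L^2(I)$. In the whole complex plane they satisfy
\begin{equation}\label{eq:two}
\int_{-1}^1e^{icxt}\psi_m(t)\,dt=\mu_m\psi_m(x),\qquad
\mathcal L_c\psi_m:=-\big((1-t^2)\psi_m'\big)'+c^2t^2\psi_m=\chi_m\psi_m .
\end{equation}
The $\chi_m$ increase, and $\chi_m>m(m+1)$. The numbers $\lambda_m=\frac{c}{2\pi}|\mu_m|^2$ belong to $(0,1)$ and are strictly decreasing. The functions $\sqrt{\lambda_m}\,\psi_m$ form an orthonormal basis of $B_c$, and
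\begin{equation}\label{eq:double}
\int_{-1}^1\psi_m\,g=\lambda_m\int_\R\psi_m\,g,\qquad g\in B_c .
\end{equation}
Finally, $\psi_m$ has the parity of $m$, does not vanish at $1$, and has exactly $m$ zeros in $(-1,1)$, all simple. For these classical facts see \cite{SP,OR2}.

Let $n\geq1$, and let $t_1<\dots<t_n$ be the zeros of $\psi_n$ in $(-1,1)$. Xiao, Rokhlin and Yarvin \cite{XRY} used them as quadrature nodes, with weights obtained from a dense linear system. Osipov and Rokhlin \cite{OR1,OR2} avoided this system by taking the weights
\begin{equation}\label{eq:W}
W_j=\int_{-1}^1\ell_j(t)\,dt,\qquad \ell_j(t)=\frac{\psi_n(t)}{\psi_n'(t_j)(t-t_j)} .
\end{equation}
The same rule is used in the fast algorithm of Gopal and Rokhlin \cite{GR}. Positivity of the $W_j$ is proved in \cite[Theorem 19]{OR1}, under largeness assumptions on $c$ and $n$. In \cite[Section 4.3]{OR1}, the authors report that the weights are positive even for small $n$, and state that they have no proof. The usual argument for Gaussian rules does not apply, since it relies on the exact integration of $\ell_j^2$.

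Our first result, Theorem \ref{th:pos}, settles this question:
\begin{equation}\label{eq:main1}
W_j>0\qquad\text{for all }c>0,\quad n\geq1,\quad 1\leq j\leq n .
\end{equation}

Our second result concerns interpolation, on which PSWF collocation methods rest; see \cite{Boyd,CGH,WZZ} for such methods on related grids. Let $\mathcal V_n$ be the span of $\psi_0,\dots,\psi_{n-1}$, and let $\mathcal I_nf\in\mathcal V_n$ be the interpolant of $f$ at $t_1,\dots,t_n$. Sobolev estimates for the orthogonal projection onto $\mathcal V_n$ are given in \cite{CGH,Wang,BK}. For band-limited functions, Melkman \cite{Mel} showed that sampling at the $t_j$ is optimal in the sense of $n$-widths, with another interpolating space. We know of no Sobolev estimate for $\mathcal I_n$ that is uniform in the bandwidth. Put $q_m=c^2/\chi_m$ and, when $q_m<1$,
\[
\Lambda_m=\min\Big\{\log\frac{e}{1-q_m},\ \log(e+c)\Big\}.
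\]
Theorem \ref{th:int} states that, for $s\geq1$ and $q_{n-1}<1$,
\begin{equation}\label{eq:main2}
\|f-\mathcal I_nf\|\leq C_s\sqrt{\Lambda_{n-1}}\,\Big(n^{-s}\|f\|_{H^s(I)}+\sqrt{\lambda_n}\,\|f\|\Big).
\end{equation}
When $n\geq3$ and $n-1\geq(1+\varepsilon)2c/\pi$, the right side is at most $C_{s,\varepsilon}\,n^{-s}\|f\|_{H^s(I)}$.

The plan is the following. Section 2 contains estimates for the amplitude of $\psi_n$, for the ratio of consecutive eigenvalues, and for the first nonzero moment of $\psi_n$. Section 3 proves \eqref{eq:main1}. Section 4 establishes sampling inequalities and deduces \eqref{eq:main2}. Two examples are worked out in Section 5.

The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters. When $n$ is fixed we write $\chi=\chi_n$, $q=q_n$, $\delta=\chi-c^2$, and
\[
y=\frac{\psi_n}{\psi_n(1)},\qquad p=1-t^2,\qquad V=\chi-c^2t^2=\delta+c^2p,\qquad h=pV,\qquad \sigma=py' .
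\]
The differential equation then reads $\sigma'=-Vy$, with $y(1)=1$ and $\sigma(1)=0$.

\section{Estimates of the amplitude and of the first moment}

We begin with the case $\delta>0$. Then $V$ and $h$ decrease on $[0,1]$, and
\begin{equation}\label{eq:V}
V\geq\chi p\geq c^2p,\qquad V\geq(1-q)\chi\qquad\text{on }I .
\end{equation}
The first lemma is an application of Sonin's method \cite[Chapter 7]{Sz}.

\begin{lemma}\label{lem:sonin}
If $\delta>0$, then on $[0,1)$ we have
\[
y^2+\sigma^2/h\leq1,\qquad 0\leq1-y\leq h .
\]
\end{lemma}

\begin{proof}
The function $y^2+\sigma^2/h$ has derivative $-h'\sigma^2/h^2\geq0$ and tends to $1$ at $t=1$. This gives the first inequality. Consequently $|\sigma(t)|=|\int_t^1Vy|\leq(1-t)V(t)$, so that $|y'|\leq V$. Hence $1-y(t)\leq(1-t)V(t)\leq h(t)$.
\end{proof}

The next proposition describes the amplitude of $y$, with constants that remain bounded as $q$ tends to $1$.

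\begin{proposition}\label{prop:amp}
Assume that $\delta>0$, and let $R=\sqrt h\,y^2+\sigma^2/\sqrt h$. Then $R\leq6e$ on $[0,1)$. Moreover $R\geq1/(48e)$ at the points of $[0,1)$ where $h\geq1/2$.
\end{proposition}

\begin{proof}
Where $h\leq4$, Lemma \ref{lem:sonin} gives $R\leq2$. The function $\sqrt h\,R=hy^2+\sigma^2$ has derivative $h'y^2\leq0$. At the point where $h=1/2$ we have $y\geq1/2$, so this function is at least $1/8$ there. It follows that $R\geq1/16$ where $1/2\leq h\leq4$.

It remains to consider the set where $h\geq4$. If it is not empty, it is an interval $[0,t_*]$ with $h(t_*)=4$. Put
\[
b=-\frac{ph'}{2h^{3/2}}=t\,\frac{V+c^2p}{p^{1/2}V^{3/2}} .
\]
On $[0,t_*]$ we have $0\leq b\leq2/\sqrt h\leq1$. The last fraction, viewed as a function of $p$, has logarithmic derivative
\[
\frac{2c^2}{V+c^2p}-\frac1{2p}-\frac{3c^2}{2V}\leq\frac{c^2}{V}\Big(2-\frac12-\frac32\Big)=0 .
\]
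So $b$ is a nondecreasing function of $t$. The differential equation gives
\[
R'=\frac{h'}{2h^{3/2}}\,(hy^2-\sigma^2)=b\,(y\sigma)' .
\]
Let $G=R-by\sigma$. Since $|y\sigma|\leq R/2$, we have $R/2\leq G\leq3R/2$ and $|G'|=b'|y\sigma|\leq b'G$. Thus $G(t)/G(t_*)$ lies between $1/e$ and $e$, and $R(t)/R(t_*)$ lies between $1/(3e)$ and $3e$. We conclude by using $1/16\leq R(t_*)\leq2$.
\end{proof}

We deduce a lower bound for the relative gap
\[
\gamma_n=1-\lambda_n/\lambda_{n-1}.
\]
The relation between ratios of eigenvalues and the integrals $\int\psi_m'\psi_n$ is known, see \cite{XRY}.

\begin{corollary}\label{cor:gap}
If $n\geq2$ and $q_{n-1}<1$, then $\gamma_n\geq1/(C\Lambda_{n-1})$.
\end{corollary}

\begin{proof}
With $\tau=1-t$, \eqref{eq:V} gives $h\geq c^2\tau\max(1-q,\tau)$ on $[0,1]$. By Lemma \ref{lem:sonin} and Proposition \ref{prop:amp},
\[
\frac1{\psi_n(1)^2}=2\int_0^1y^2\leq2\int_0^1\min\Big(1,\frac{6e}{c\sqrt{\tau\max(1-q,\tau)}}\Big)\,d\tau .
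\]
The last integral is bounded both by $\frac{6e}{c}\big(2+\log\frac1{1-q}\big)$ and by $\frac{6e}{c}(1+\log_+c)$. Hence $\psi_n(1)^2\geq c/(C\Lambda_n)$. The same argument applies to the index $n-1$, and $\Lambda_n\leq\Lambda_{n-1}$.

Now let $D=\int_\R\psi_{n-1}'\psi_n$. By \eqref{eq:double},
\[
2\psi_{n-1}(1)\psi_n(1)=\int_{-1}^1(\psi_{n-1}'\psi_n+\psi_{n-1}\psi_n')=(\lambda_n-\lambda_{n-1})D .
\]
Since $\|g'\|_{L^2(\R)}\leq c\|g\|_{L^2(\R)}$ on $B_c$, we have $|D|\leq c(\lambda_{n-1}\lambda_n)^{-1/2}$. Therefore
\[
\gamma_n\geq\frac2c\,|\psi_{n-1}(1)\psi_n(1)|\sqrt{1-\gamma_n}\geq\frac{\sqrt{1-\gamma_n}}{C\Lambda_{n-1}} .
\]
This proves the claim if $\gamma_n\leq1/2$. Otherwise the claim follows from $\Lambda_{n-1}\geq1$.
\end{proof}

We turn to the moments $\alpha_k=\int_{-1}^1t^ky(t)\,dt$. One of $\alpha_0,\alpha_1$ vanishes by parity, and we call $\alpha$ the other one. For $q<1$, the sign and size of the first moments were studied by Bonami and Karoui \cite{BK}, through the derivatives of $\psi_n$ at $0$. We need the sign for all $q$, and a comparison with the value at $1$. Both are obtained on the imaginary axis.

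\begin{proposition}\label{prop:mom}
For all $c>0$ and $n\geq1$ we have $\alpha>0$. Put $\kappa=2/(c^2\alpha)$ and $r=\delta/c^2$. If $\delta>0$, then
\begin{equation}\label{eq:kappa}
\kappa\geq\frac1c+r\,\max\Big(0,\ \frac\pi4-\frac1{4c}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y(x)=\int_{-1}^1e^{cxt}y(t)\,dt$. By \eqref{eq:two} we have $Y(x)=\mu_ny(-ix)$, so that
\[
\big((1+x^2)Y'\big)'=(\chi+c^2x^2)Y,\qquad Y(0)=\alpha_0,\qquad Y'(0)=c\alpha_1 .
\]
The coefficient on the right is positive. Hence $Y$ has the sign of $\alpha$ on $(0,\infty)$, and vanishes identically if $\alpha=0$. On the other hand, an integration by parts gives $Y(x)\sim e^{cx}/(cx)$ as $x\to+\infty$. So $\alpha>0$.

Assume now that $\delta>0$. The function $v=\sqrt{1+x^2}\,Y$ is positive on $(0,\infty)$ and satisfies
\[
v''-c^2v=Qv,\qquad Q=\frac{\delta}{1+x^2}+\frac1{(1+x^2)^2}>0 .
\]
Therefore
\[
v(x)=\alpha_0\cosh cx+\alpha_1\sinh cx+\frac1c\int_0^x\sinh\big(c(x-z)\big)\,Q(z)v(z)\,dz .
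\]
In particular $v(x)\geq\alpha\sinh cx$. Multiply the identity by $e^{-cx}$ and let $x\to\infty$. Monotone convergence yields
\[
\frac1c=\frac\alpha2+\frac1{2c}\int_0^\infty e^{-cz}Q(z)v(z)\,dz .
\]
After multiplication by $2/(c\alpha)$, we get
\[
\kappa\geq\frac1c+r\int_0^\infty\frac{1-e^{-2cz}}{2(1+z^2)}\,dz .
\]
The last integral is positive, and is at least $\frac\pi4-\frac1{4c}$.
\end{proof}

\section{Positivity of the quadrature weights}

We compare the $W_j$ with the positive numbers
\begin{equation}\label{eq:w}
w_j=\frac{2\psi_n(1)^2}{(1-t_j^2)\,\psi_n'(t_j)^2}=\frac{2}{p(t_j)\,y'(t_j)^2}.
\end{equation}
If $\psi_n$ is replaced by a Legendre polynomial, this is the classical formula for the Gauss weights. The comparison uses the differential equation of the Cauchy transform of $\psi_n$, which also appears in the study of the weights in \cite{OR1,OR2}.

\begin{lemma}\label{lem:formula}
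Let $\nu=1$ if $n$ is even, and $\nu=0$ if $n$ is odd. Then
\begin{equation}\label{eq:formula}
W_j=w_j\Big(1+\frac1\kappa\int_{t_j}^1t^\nu y(t)\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have the identity
\[
\partial_x\Big((1-x^2)\,\partial_x\frac1{x-t}\Big)=\frac{2(1-xt)}{(x-t)^3}=\partial_t\Big((1-t^2)\,\partial_t\frac1{x-t}\Big).
\]
Two integrations by parts then show that $\int_{-1}^1\frac{y(t)}{x-t}\,dt$ is, for $x\notin I$, a solution of
\begin{equation}\label{eq:inh}
(p\Phi')'+V\Phi=-c^2(\alpha_0x+\alpha_1).
\end{equation}
Its analytic continuation to $(-1,1)$ from the upper half-plane differs by a constant multiple of $y$ from
\[
\Phi(x)=y(x)\log\frac{1+x}{1-x}-\int_{-1}^1\frac{y(x)-y(t)}{x-t}\,dt .
\]
So this function solves \eqref{eq:inh} on $(-1,1)$.

Let $Z=p\,(y\Phi'-y'\Phi)$. Then $Z'=-c^2\alpha\,x^\nu y$. The integral in the definition of $\Phi$ is an entire function of $x$, so $Z(x)\to2$ as $x\to1$. Hence
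\[
Z(x)=2+c^2\alpha\int_x^1t^\nu y(t)\,dt .
\]
Finally $\Phi(t_j)=-y'(t_j)W_j$, which gives $Z(t_j)=p(t_j)y'(t_j)^2W_j=2W_j/w_j$.
\end{proof}

We are thus led to bound from below the primitive
\[
M(t)=\int_t^1y(x)\,dx,\qquad 0\leq t\leq1 .
\]
When $\delta\leq0$ it is positive. We show this with a monotone quadratic expression, a standard device for third order equations \cite{Gre}.

\begin{proposition}\label{prop:neg}
If $\delta\leq0$, then $M>0$ on $[0,1)$.
\end{proposition}

\begin{proof}
The function $M$ satisfies $pM'''-2tM''+VM'=0$. On $[0,1)$, put
\[
F=MM''-\frac{2t}{p}MM'-\frac12M'^2+\frac12KM^2,\qquad K=\frac{2-6t^2}{p^2}+\frac Vp .
\]
We have
\[
\Big(\frac{2t}p\Big)'=\frac{2+2t^2}{p^2},\qquad \frac{K'}2=-\frac{2t+6t^3}{p^3}+\frac{\delta t}{p^2}.
\]
Eliminating $M'''$ by means of the equation, we find
\[
F'=-\frac{2t}pM'^2-\frac{8t^2}{p^2}MM'+\frac{K'}2M^2
=-\frac{2t}p\Big(M'+\frac{2t}pM\Big)^2-\frac{(2-\delta)\,t}{p^2}\,M^2 .
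\]
As $t\to1$ we have $M'\to-1$ and $M/p\to1/2$. The four terms of $F$ then tend to $0$, $1$, $-1/2$ and $-1/2$, so that $F\to0$. Moreover $F'\leq0$ on $[0,1)$, with strict inequality near $1$. Hence $F>0$ on $[0,1)$.

At a zero of $M$ we would have $F=-M'^2/2\leq0$. So $M$ has no zero in $[0,1)$, and it is positive near $1$.
\end{proof}

When $\delta>0$ the function $M$ may change sign, as it does for Legendre polynomials. Its negative part is controlled as follows.

\begin{proposition}\label{prop:posd}
If $\delta>0$ and $r=\delta/c^2$, then
\[
M\geq-\frac1{\sqrt\chi}-\min\Big(\frac r6,\frac1r\Big)\qquad\text{on }[0,1].
\]
\end{proposition}

\begin{proof}
Let $\rho=p\,(1/V)'=2c^2tp/V^2$. We write $y=-\sigma'/V$ and integrate by parts twice:
\begin{equation}\label{eq:parts}
M(x)=\frac{\sigma(x)}{V(x)}+\int_x^1\rho\,y'
=\frac{\sigma(x)}{V(x)}+\rho(x)\big(1-y(x)\big)+\int_x^1\rho'\,(1-y).
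\end{equation}
By Lemma \ref{lem:sonin} and \eqref{eq:V}, the first term on the right is at least $-\sqrt{p/V}\geq-\chi^{-1/2}$, and the second is nonnegative. For the third, note that
\[
\rho'\geq2c^2t\Big(\frac p{V^2}\Big)'=-4c^2t^2\,\frac{\delta-c^2p}{V^3}\geq-4c^2t\,\frac{(\delta-c^2p)_+}{V^3}.
\]
We use $0\leq1-y\leq pV$ and take $p$ as the variable of integration. Since $V=c^2(r+p)$, this gives
\[
\int_x^1\rho'\,(1-y)\geq-T,\qquad T=2\int_0^1\frac{p\,(r-p)_+}{(r+p)^2}\,dp .
\]
The integrand is at most $p/r$, so $T\leq1/r$. The substitution $p=ru$ also gives
\[
T\leq2r\int_0^1\frac{u(1-u)}{(1+u)^2}\,du=2(3\log2-2)\,r<\frac r6 .\qedhere
\]
\end{proof}

We can now answer the question of Osipov and Rokhlin.

\begin{theorem}\label{th:pos}
For every $c>0$ and every $n\geq1$, the weights $W_1,\dots,W_n$ defined by \eqref{eq:W} are strictly positive. If $\chi_n\leq c^2$, then $W_j>w_j$ for all $j$.
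\end{theorem}

\begin{proof}
Symmetric nodes have equal weights, so we may assume that $t_j\geq0$. An integration by parts gives
\[
\int_{t_j}^1t\,y(t)\,dt=t_jM(t_j)+\int_{t_j}^1M(t)\,dt .
\]
Thus, for either parity of $n$, the integral in \eqref{eq:formula} is the mean of $M$ with respect to a probability measure on $[0,1)$. If $\delta\leq0$, Proposition \ref{prop:neg} and the inequality $\kappa>0$ give $W_j>w_j$.

If $\delta>0$, it suffices to prove that $M>-\kappa$ on $[0,1]$. We compare Propositions \ref{prop:mom} and \ref{prop:posd}. For $c\geq1/2$, we have $\frac\pi4-\frac1{4c}>\frac14$, and therefore
\[
-M\leq\frac1{\sqrt\chi}+\frac r6<\frac1c+\frac r4\leq\kappa .
\]
For $c<1/2$, we use $\chi>2$ and $\min(r/6,1/r)\leq1/\sqrt6$ to obtain
\[
-M\leq\frac1{\sqrt2}+\frac1{\sqrt6}<2<\frac1c\leq\kappa .\qedhere
\]
\end{proof}

\begin{remark}
The proof requires no smallness of $\lambda_n$. It therefore covers the range $n<2c/\pi$ and the transition around $2c/\pi$. It concerns the weights \eqref{eq:W}, and makes no claim about the different weights defined by a linear system in \cite{XRY}.
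\end{remark}

\section{Stability and accuracy of interpolation by the PSWFs}

We first show that the numbers $w_j$ give a sampling inequality on $B_c$, for all $n$ and $c$. The estimates of Section 2 then allow us to pass to Sobolev spaces.

\subsection{Interpolation of band-limited functions}

Consider on $B_c$ the symmetric bilinear form
\[
A(f,g)=\int_{-1}^1fg-\lambda_n\int_\R fg .
\]
By \eqref{eq:double}, $A(y,g)=0$ for every $g\in B_c$. If $f=\sum a_m\psi_m$, then
\begin{equation}\label{eq:A}
A(f,f)=\sum_{m\geq0}\Big(1-\frac{\lambda_n}{\lambda_m}\Big)a_m^2 .
\end{equation}
The following lemma is in the spirit of \cite{Mel}, and of the quadratures built from zeros of eigenpolynomials in \cite{BM}. For $f=\psi_m$, its identity appears in \cite{OR2}, with another expression for $w_j$.

\begin{lemma}\label{lem:form}
For all $c>0$, $n\geq1$ and $f\in B_c$, we have
\begin{equation}\label{eq:form}
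A(f,\ell_j)=w_jf(t_j),\qquad A(f,f)\leq\sum_{j=1}^nw_jf(t_j)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, a function of $B_c$ that vanishes at $t_j$ remains in $B_c$ after division by $t-t_j$. Hence $\ell_j\in B_c$, and $(f-f(t_j)\ell_j)\,\ell_j=yg$ for some $g\in B_c$. The form $A$ depends only on the product of its two arguments. It follows that $A(f,\ell_j)=f(t_j)A(\ell_j,\ell_j)$. To compute the constant, we take $f=y'$:
\[
y'(t_j)A(\ell_j,\ell_j)=A(y',\ell_j)=\big[y\ell_j\big]_{-1}^1-A(y,\ell_j')=\frac{2}{(1-t_j^2)\,y'(t_j)} .
\]
This proves the identity.

Next, write $f=g+\sum_jf(t_j)\ell_j$, where $g$ vanishes at the nodes. The functions $g,\ell_1,\dots,\ell_n$ are pairwise orthogonal for $A$, so that
\[
A(f,f)=A(g,g)+\sum_jw_jf(t_j)^2 .
\]
If $A(g,g)>0$, then $A$ is positive definite on a space of dimension $n+1$. Such a space contains a nonzero function with $a_0=\dots=a_{n-1}=0$, which contradicts \eqref{eq:A}. Hence $A(g,g)\leq0$.
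\end{proof}

\begin{proposition}\label{prop:band}
For all $c>0$ and $n\geq1$, we have
\begin{equation}\label{eq:lower}
\gamma_n\|f\|^2\leq\sum_{j=1}^nw_jf(t_j)^2,\qquad f\in\mathcal V_n .
\end{equation}
In particular $\mathcal I_n$ is well defined. Moreover,
\begin{equation}\label{eq:band}
\|f-\mathcal I_nf\|^2\leq\frac{\lambda_n}{\gamma_n}\,\|f\|_{L^2(\R)}^2,\qquad f\in B_c .
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:lower} follows from \eqref{eq:A} and \eqref{eq:form}. For $f\in B_c$, the function $g=f-\mathcal I_nf$ vanishes at the nodes, so $A(g,g)\leq0$. Its coefficients of index $m\geq n$ are those of $f$. Therefore
\[
\|g\|^2\leq\lambda_n\|g\|_{L^2(\R)}^2\leq\frac{\lambda_n}{\lambda_{n-1}}\|g\|^2+\lambda_n\|f\|_{L^2(\R)}^2 ,
\]
which is \eqref{eq:band}.
\end{proof}

\subsection{Interpolation in Sobolev spaces}

We now need an upper bound for the discrete norm of a function that is not band-limited.

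\begin{lemma}\label{lem:upper}
If $q_n<1$, then for every $v\in H^1(I)$,
\[
\sum_{j=1}^nw_jv(t_j)^2\leq C\int_{-1}^1\Big(v^2+\frac pV\,v'^2\Big).
\]
\end{lemma}

\begin{proof}
Write $p_j,V_j,h_j$ for the values at $t_j$, and put $d_j=\sqrt{p_j/V_j}=p_j/\sqrt{h_j}$. By parity, the estimates of Section 2 apply at all the nodes. Since $y(t_j)=0$, Lemma \ref{lem:sonin} gives $h_j\geq1$, and hence $d_j\leq p_j$. Proposition \ref{prop:amp} gives $\sigma(t_j)^2\geq\sqrt{h_j}/(48e)$, so that
\[
w_j=2p_j/\sigma(t_j)^2\leq96e\,d_j .
\]
The interval $|t-t_j|\leq d_j/4$ is contained in $I$. On it we have $|p-p_j|\leq p_j/2$ and $|V-V_j|\leq c^2p_j/2\leq V_j/2$. By Sturm's comparison theorem, two zeros of $y$ in this interval would be at distance at least $\pi d_j/\sqrt3$, which exceeds its length. So it contains no other node. Consequently the intervals $J_j=[t_j-d_j/8,\,t_j+d_j/8]$ are disjoint.

On $J_j$ we have $d_j^2\leq3p/V$. It remains to sum the elementary inequalities
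\[
|J_j|\,v(t_j)^2\leq2\int_{J_j}v^2+2|J_j|^2\int_{J_j}v'^2 .\qedhere
\]
\end{proof}

The proof of the next theorem uses two tools from the study of the orthogonal projection. One is the splitting of a Sobolev extension at the frequency $c$, due to Bonami and Karoui \cite{BK}. The other is the use of powers of $\mathcal L_c$, as in Wang \cite{Wang}.

\begin{theorem}\label{th:int}
Let $s\geq1$, $c>0$ and $n\geq2$, with $\chi_{n-1}>c^2$. Then, for every $f\in H^s(I)$,
\[
\|f-\mathcal I_nf\|\leq C_s\sqrt{\Lambda_{n-1}}\,\Big(n^{-s}\|f\|_{H^s(I)}+\sqrt{\lambda_n}\,\|f\|\Big),
\]
where $C_s$ depends only on $s$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:lower} to $\mathcal I_nv$, and use Lemma \ref{lem:upper} and Corollary \ref{cor:gap}. This gives the stability estimate
\begin{equation}\label{eq:stab}
\|v-\mathcal I_nv\|^2\leq C\Lambda_{n-1}\int_{-1}^1\Big(v^2+\frac pV\,v'^2\Big),\qquad v\in H^1(I).
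\end{equation}
Let $U$ be an extension of $f$ to $\R$ such that $\|U\|_{L^2(\R)}\leq C_s\|f\|$ and $\|U\|_{H^s(\R)}\leq C_s\|f\|_{H^s(I)}$. Put $\beta=n$ if $c<n/2$, and $\beta=c$ otherwise. Split $U=U_0+U_1+U_2$ according to the frequency ranges
\[
|\xi|\leq c,\qquad c<|\xi|\leq\beta,\qquad|\xi|>\beta .
\]

For the low frequencies, \eqref{eq:band} and Corollary \ref{cor:gap} give
\[
\|U_0-\mathcal I_nU_0\|\leq C_s\sqrt{\Lambda_{n-1}\lambda_n}\,\|f\| .
\]

For the high frequencies, we use \eqref{eq:stab} with $p/V\leq1/\chi_n\leq n^{-2}$. Since $\beta\geq n/2$ and $s\geq1$, Plancherel's identity gives
\[
\|U_2-\mathcal I_nU_2\|\leq C\sqrt{\Lambda_{n-1}}\,\big(\|U_2\|+n^{-1}\|U_2'\|\big)\leq C_s\sqrt{\Lambda_{n-1}}\,n^{-s}\|f\|_{H^s(I)} .
\]

The middle part $U_1$ is zero unless $c<n/2$, and in that case $V\geq3\chi_n/4$. Let $a_m=\int_{-1}^1U_1\psi_m$ and $v=U_1-\sum_{m<n}a_m\psi_m$. Then $U_1-\mathcal I_nU_1=v-\mathcal I_nv$. Fix an integer $k\geq s/2$. The operator $\mathcal L_c$ is symmetric on $C^\infty(I)$, and $\int_Ipv'^2\leq\int_Iv\,\mathcal L_cv$. Hence
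\[
\int_{-1}^1\Big(v^2+\frac pV\,v'^2\Big)\leq3\sum_{m\geq n}\frac{\chi_m}{\chi_n}\,a_m^2\leq3\chi_n^{-2k}\|\mathcal L_c^kU_1\|^2 .
\]
Now $\mathcal L_c^k$ is a finite sum of terms $c^{2i}P(t)\,\partial_t^l$ with $2i+l\leq2k$, where the polynomials $P$ do not depend on $c$. On the spectrum of $U_1$ we have
\[
c^{2i}|\xi|^l\leq(1+|\xi|)^{2k}\leq(2n)^{2k-s}(1+|\xi|)^s .
\]
So $\|\mathcal L_c^kU_1\|\leq C_sn^{2k-s}\|f\|_{H^s(I)}$. Since $\chi_n\geq n^2$, \eqref{eq:stab} gives the same bound for $U_1$ as for $U_2$. Adding the three estimates finishes the proof.
\end{proof}

To express the hypothesis in terms of $n$ and $c$, we use a result of Osipov \cite{Os}, also recalled in \cite{OR2}. If $m\geq2$ and $m\geq2c/\pi$, then $\chi_m>c^2$ and
\[
m<\frac2\pi\int_0^1\sqrt{\frac{\chi_m-c^2t^2}{1-t^2}}\,dt .
\]
The integrand is at most $c+\sqrt{(\chi_m-c^2)/(1-t^2)}$, so that
\begin{equation}\label{eq:os}
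\sqrt{\chi_m-c^2}>m-\frac{2c}\pi .
\end{equation}
In particular, Theorem \ref{th:int} applies as soon as $n\geq3$ and $n-1\geq2c/\pi$. Slightly further from the critical value, all the constants are uniform.

\begin{corollary}\label{cor:unif}
Let $\varepsilon>0$ and $s\geq1$. If $n\geq3$ and $n-1\geq(1+\varepsilon)2c/\pi$, then
\begin{equation}\label{eq:opt}
\|f-\mathcal I_nf\|\leq C_{s,\varepsilon}\,n^{-s}\|f\|_{H^s(I)},\qquad f\in H^s(I),
\end{equation}
and
\begin{equation}\label{eq:MZ}
C_\varepsilon^{-1}\|f\|^2\leq\sum_{j=1}^nw_jf(t_j)^2\leq C_\varepsilon\|f\|^2,\qquad f\in\mathcal V_n .
\end{equation}
\end{corollary}

\begin{proof}
Consider the indices $m\geq\max\big(2,(1+\varepsilon/2)2c/\pi\big)$. For them, \eqref{eq:os} gives $\chi_m-c^2\geq(\varepsilon c/\pi)^2$. Hence $(1-q_m)^{-1}$ and $\Lambda_m$ are bounded by $C_\varepsilon$, and Corollary \ref{cor:gap} gives $\gamma_{m+1}\geq1/C_\varepsilon$.

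These indices include $n-1$ and $n$, and at least $\frac{\varepsilon(n-1)}{2(1+\varepsilon)}-2$ of them are smaller than $n$. It follows that $\lambda_n\leq C_\varepsilon e^{-n/C_\varepsilon}$. So \eqref{eq:opt} is a consequence of Theorem \ref{th:int}.

The left inequality in \eqref{eq:MZ} follows from \eqref{eq:lower}. The right one follows from Lemma \ref{lem:upper}, because $V\geq(1-q_n)\chi_n$ and $\int_Ipf'^2\leq\chi_n\|f\|^2$ for $f\in\mathcal V_n$.
\end{proof}

\begin{remark}
The rate in \eqref{eq:opt} cannot be improved, since the Kolmogorov $n$-width of the unit ball of $H^s(I)$ in $L^2(I)$ is of order $n^{-s}$. Inequality \eqref{eq:MZ} says that the square matrix $\big(\sqrt{w_j}\,\psi_m(t_j)\big)$, $1\leq j\leq n$, $0\leq m<n$, has a condition number bounded in terms of $\varepsilon$ alone.
\end{remark}

\begin{remark}
When $q_{n-1}$ is close to $1$, the factor $\sqrt{\Lambda_{n-1}}$ in Theorem \ref{th:int} can reach $\sqrt{\log(e+c)}$. It comes only from the gap $\gamma_n$. We do not know whether it can be removed.
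\end{remark}

\section{Examples}

\noindent{\bf Example 1:} We check \eqref{eq:formula} for $n=1$ and small $c$. Here $t_1=0$, and the differential equation gives
\[
y(t)=t+\frac{c^2}{10}(t-t^3)+O(c^4).
\]
Direct integration in \eqref{eq:W} yields $W_1=2-c^2/15+O(c^4)$. On the other hand,
\[
w_1=2-\frac{2c^2}5+O(c^4),\qquad\frac1\kappa=\frac{c^2}3+O(c^4),\qquad\int_0^1y=\frac12+O(c^2).
\]
The right side of \eqref{eq:formula} is thus $2-2c^2/5+c^2/3+O(c^4)$, which agrees with $W_1$. In particular $W_j$ and $w_j$ differ in general, although they have the same limit as $c\to0$.

\medskip

\noindent{\bf Example 2:} Let $f(t)=|t|^a$ with $a>1/2$. This function belongs to $H^s(I)$ for all $s<a+1/2$. Corollary \ref{cor:unif}, with $\varepsilon=\pi/2-1$, gives
\[
\sup_{0<c\leq n-1}\|f-\mathcal I_nf\|\leq C_{a,s}\,n^{-s},\qquad n\geq3,\quad1\leq s<a+\tfrac12 .
\]
So the bandwidth may grow in proportion to the number of nodes without changing this rate.

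\end{document}
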